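\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}

\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\bC}{\mathbb C}
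\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\git}{/\!\!/}
\newcommand{\Mbar}{\overline M}
\newcommand{\Halg}{H^\ast_{\rm alg}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Complete intersections, windows, and the $D$-equivalence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner proved that a projective Calabi--Yau manifold birational to a smooth moduli space of stable sheaves or complexes on a twisted $K3$ surface is derived equivalent to that moduli space. We give a short proof that uses neither derived algebraic geometry nor hyperholomorphic bundles. Along a suitable path of stability conditions, the classical moduli stack on every wall is a local complete intersection. The wall-crossing equivalence then follows from Teleman's vanishing theorem, a nearest-point argument for a polytope, and the Shamash--Eisenbud description of complexes on a complete intersection.
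\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

The derived category of a Calabi--Yau manifold is expected to be a birational invariant. This prediction is due to Bondal and Orlov \cite{BO} and to Kawamata \cite{Ka}.

\begin{conj}[$D$-equivalence]\label{conj}
Birational smooth projective varieties $M$ and $M'$ with trivial canonical bundles satisfy $\DCoh(M)\cong\DCoh(M')$.
\end{conj}

Our purpose is to give a simpler proof of the following case, which is the main theorem of Halpern-Leistner's paper \cite[Thm.~4.5.1]{HL}.

\begin{thmx}\label{T:A}
Let $(S,\alpha)$ be a twisted complex projective $K3$ surface, let $v$ be a primitive Mukai vector with $v^2>0$, and let $\sigma\in\Stab^\dagger(S,\alpha)$ be generic for $v$. If $M'$ is a smooth projective variety with trivial canonical bundle that is birational to the moduli space $M_\sigma(v)$, then $\DCoh(M')\cong\DCoh(M_\sigma(v))$.
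\end{thmx}

Gieseker moduli spaces with primitive Mukai vector and generic polarization have the form $M_\sigma(v)$ \cite[\S14]{Br}, so Conjecture~\ref{conj} holds in their birational classes. (If $v^2\le0$, the moduli space has dimension at most two and has no other Calabi--Yau model.) The proof has four steps.

\begin{enumerate}
\item \textit{Choice of path:} By Bayer and Macr\`i \cite{BM}, one can pass from $M_\sigma(v)$ to $M'$ using only central charges with real part $-(v,-)/v^2$. On each wall of such a path the moduli stack is locally the zero fibre $Y$ of a quiver moment map, modulo a group $G$. The choice of real part forces this moment map to be flat (Lemma~\ref{L:flat}).
\item \textit{Tilting:} The GIT quotients of the tripled quiver on the two sides of the wall share a tilting bundle (Proposition~\ref{P:tilting}). Generation is proved by induction on the distance to a polytope.
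\item \textit{The local equivalence:} By flatness, complexes on $Y/G$ are described by matrix factorizations on the tripled quiver. Those built from the tilting bundle restrict fully faithfully to either side, and taking syzygies produces enough of them (Theorem~\ref{T:local}).
\item \textit{Gluing:} These complexes are recognized by the weights of their Koszul homology at closed points. That condition does not depend on a chart, so the local equivalences glue (Theorem~\ref{T:window}).
\end{enumerate}

Beyond standard material, we quote the results of Bayer and Macr\`i (Theorem~\ref{T:BM}), the existence and local form of the good moduli space (Theorem~\ref{T:Dav}), Crawley-Boevey's numerical test for flatness, and Teleman's vanishing theorem. Each is stated where it is used. None of them supplies a derived equivalence between moduli spaces or GIT quotients, and no result of \cite{HL} is used.

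\subsubsection*{Comparison with earlier proofs}

The plan of defining a window subcategory on the stack at a wall and testing it \'etale locally is that of \cite{HL}, which builds on \cite{Se,HL15,HLS}. There the stack is derived. The window is compared with a second category, supplied by a structure theory for derived $\Theta$-stratifications that takes up three sections and two appendices. The comparison then uses Koszul duality and the magic window theorem of \cite{HLS}. Here step (1) lets us work with the classical stack, and step (3) makes the second category unnecessary. We prove what is needed of the magic window theorem and of Koszul duality.

Maulik, Shen, Yin and Zhang \cite{MSYZ} gave a different proof. It covers all varieties of $K3^{[n]}$-type and all Brauer classes, which ours does not, and it has been adapted to other deformation types \cite{HS,DWZ}. It is a lattice-theoretic deduction from a family of twisted derived equivalences between hyperk\"ahler varieties, constructed by Markman \cite{Ma} and Kapustka--Kapustka \cite{KK}. That construction needs the derived McKay correspondence for Hilbert schemes, the slope stability of the resulting kernel, Verbitsky's analytic theory of hyperholomorphic bundles, and the global Torelli theorem. We have no counterpart of this construction. Our deepest input, \cite{BM}, also lies behind the bound on wall classes that \cite{MSYZ} takes from \cite{BHT}.

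\subsection*{Attributions and notation}

\subsubsection*{Attributions}

The central charges of step (1) occur in the proof of \cite[Thm.~1.2]{BM}, for another purpose. The tilting bundle, and the Koszul complexes used to show that it generates, are due to \v Spenko--Van den Bergh \cite{SVdB} and Halpern-Leistner--Sam \cite{HLS}; we only change their induction. Selecting a cocharacter by a nearest-point problem goes back to Kempf \cite{Ke}. Passing from the tripled quiver to $Y$ through a potential is the method of \cite[\S5]{HLS}, which relies on \cite{Is}. We use instead the older construction of Shamash \cite{Sh} and Eisenbud \cite{Ei}, together with Eisenbud's idea of obtaining factorizations from high syzygies. Definition~\ref{D:window} is the window of \cite[\S4.3]{HL}, rewritten for a classical stack. For much more general decompositions governed by such weight conditions, see \cite{PT,BPT,To}.

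\subsubsection*{Notation}

All schemes and stacks are classical and of finite type over $\bC$. We write $X/G$ for a quotient stack and $X\git G$ for an affine quotient. $\DCoh$ is the bounded derived category of coherent sheaves, graded cohomologically; its $\infty$-categorical enhancement is used only for \'etale descent. Given a cocharacter $\lambda$ of a reductive group and a representation $V$, we let $n_\lambda(V)$ be the sum of the positive $\lambda$-weights of $V$, counted with multiplicity. This is the highest $\lambda$-weight of $\bigwedge^\ast V$. If $V$ is self-dual, then $n_\lambda(V)=n_{-\lambda}(V)$.

\section{Windows for quiver varieties}

\subsection{The local window theorem}\label{S:setup}

Let $X$ be the space of representations of a doubled quiver with dimension vector $d$. It is a symplectic representation of $G=\GL_d/\Gm$, where $\GL_d=\prod_i\GL_{d_i}$. Let $\mu:X\to\fg^\ast$ be the moment map, and put
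\[
Y=\mu^{-1}(0),\qquad N=X\times\fg,\qquad w:N\to\mathbb A^1,\quad w(x,\xi)=\pair{\mu(x)}{\xi}.
\]
A point of $N$ is a representation of the tripled quiver, up to adding a scalar to $\xi$. Its subrepresentations are the subrepresentations of $x$ preserved by $\xi$. Fix an integer vector $\theta$ with $\theta\cdot d=0$, and regard it as the character $\prod_i\det^{\theta_i}$ of $G$.

\begin{hyp}\label{H}
The map $\mu$ is flat, and $\theta\cdot e\ne0$ for every dimension vector $0<e<d$.
\end{hyp}

Let $L=\theta\otimes\cO$, and let a superscript $\pm$ denote the semistable locus for $L^{\pm1}$. By King's criterion \cite{Ki}, a point of $X$ or $N$ is semistable when $\theta\cdot e$ has a prescribed sign for the dimension vector $e$ of every proper nonzero subrepresentation. Thus $X^\pm\times\fg\subset N^\pm$. Under Hypotheses~\ref{H}, $G$ acts freely on $N^\pm$, and $N^\pm/G$ is a smooth variety, projective over $N\git G$, on which $L^{\pm1}$ is ample.

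A \emph{localization} of $X$ is its base change $X'$ to an affine scheme \'etale over $X\git G$. We write $Y'$ and $N'$ for the corresponding base changes of $Y$ and $N$.

\begin{defn}\label{D:bounded}
Consider any reductive group with a character $\theta$ and a representation $X$. A representation $V$ is \emph{$X$-bounded} if, for every cocharacter $\lambda$, all $\lambda$-weights of $V$ are at most
\[
\sqrt2\,\pair\lambda\theta+\tfrac12n_\lambda(X).
\]
In the quiver setting, $F\in\DCoh(Y'/G)$ is a \emph{window complex} if its pushforward to $X'/G$ is represented by a bounded complex whose terms are summands of bundles $V\otimes\cO$ with $V$ $X$-bounded.
\end{defn}

Any irrational number would serve in place of $\sqrt2$.

\begin{thm}\label{T:local}
Assume Hypotheses~\ref{H}. For every localization and either sign:
\begin{enumerate}
\item if $F_1,F_2$ are window complexes, then restriction is a quasi-isomorphism
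\[
\RHom_{Y'/G}(F_1,F_2)\to\RHom_{Y'^\pm/G}(F_1,F_2);
\]
\item for $m\gg0$, the line bundle $L^{\pm m}$ on $Y'^\pm/G$ is the restriction of a window complex.
\end{enumerate}
\end{thm}

The proof is in \S\ref{S:prooflocal}. We first treat the smooth space $N$.

\subsection{A tilting bundle for the tripled quiver}

There are finitely many irreducible $X$-bounded representations of $G$. Let $\mathbf V$ be their direct sum, and let $\cT=\mathbf V\otimes\cO_{N'}$.

\begin{prop}[cf.\ \cite{SVdB,HLS}]\label{P:tilting}
Assume Hypotheses~\ref{H}. For every localization and either sign:
\begin{enumerate}
\item the local cohomology of $\End(\mathbf V)\otimes\cO_{N'}$ along $N'\setminus N'^\pm$ has no $G$-invariants in any degree; hence $\RHom_{N'^\pm/G}(\cT,\cT)=\End_{N'/G}(\cT)$;
\item $\cT$ generates $\DCoh(N'^\pm/G)$ under shifts, cones and summands.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Proof of (1):} By flat base change we may take $N'=N$. Teleman's theorem (\cite[\S2]{Te}; see also \cite[Thm.~3.29]{HL15}), applied to the Kempf--Ness strata of the self-dual representation $N$, gives the following. Suppose that the $\lambda$-weights of a representation $V$ have absolute value less than $n_\lambda(N)-n_\lambda(\fg)$ for every cocharacter with $\pair\lambda\theta\neq0$. Then the local cohomology of $V\otimes\cO_N$ along $N\setminus N^\pm$ has no invariants.

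Here $n_\lambda(N)-n_\lambda(\fg)=n_\lambda(X)$. Applying Definition~\ref{D:bounded} to $\lambda$ and $-\lambda$ places the $\lambda$-weights of $\mathbf V$ in an interval of length $n_\lambda(X)$. Its endpoints are irrational when $\pair\lambda\theta\ne0$. So $V=\End(\mathbf V)$ satisfies the strict bound.

\medskip\noindent
\textit{Proof of (2):} An equivariant coherent sheaf on $N'^\pm$ extends to the smooth affine scheme $N'$, where it has a finite resolution by summands of bundles $V\otimes\cO$. It is therefore enough to generate these bundles, and for that we may take $N'=N$.

Let $\Lambda$ be the weight lattice of the diagonal torus of $G$, and $\rho$ the half sum of the positive roots. Use a Weyl-invariant inner product to identify $\Lambda_\bR$ with the space of real cocharacters. For regular $\chi\in\rho+\Lambda$ with dominant conjugate $\chi^+$, let $V(\chi)$ be the irreducible representation of highest weight $\chi^+-\rho$. For singular $\chi$, put $V(\chi)=0$. Let $\beta_1,\dots,\beta_r$ be the weights of $N$, and consider the Weyl-invariant polytope
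\[
\Sigma=\sqrt2\,\theta+\sum_j\,[0,\tfrac12]\,\beta_j .
\]
We show that $\cT$ generates $V(\chi)\otimes\cO_{N^\pm}$ by induction on the distance from $\chi$ to $\Sigma$. This is legitimate because only finitely many $\chi$ lie within any given distance.

Suppose $\chi\in\Sigma$; we may assume it is regular and dominant. For dominant $\lambda$ we have $n_\lambda(\fg)=2\pair\lambda\rho$, so the highest $\lambda$-weight of $V(\chi)$ is
\[
\pair\lambda{\chi-\rho}\le\sqrt2\,\pair\lambda\theta+\tfrac12n_\lambda(N)-\tfrac12n_\lambda(\fg)=\sqrt2\,\pair\lambda\theta+\tfrac12n_\lambda(X).
\]
Thus $V(\chi)$ is a summand of $\mathbf V$.

Suppose $\chi\notin\Sigma$. Let $z$ be the nearest point of $\Sigma$ and put $\lambda=\chi-z$, so that $z$ maximizes $\pair\lambda-$ on $\Sigma$. Let $I=\{j:\pair\lambda{\beta_j}>0\}$, and write $\beta_J=\sum_{j\in J}\beta_j$. We claim that
\begin{equation}\label{E:closer}
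\operatorname{dist}(\chi-\beta_J,\Sigma)<\operatorname{dist}(\chi,\Sigma)\qquad\text{for }\emptyset\ne J\subset I.
\end{equation}
Write $z=\sqrt2\,\theta+\sum c_j\beta_j$ with $c_j\in[0,\frac12]$. Since $N$ is self-dual, its nonzero weights come in opposite pairs. For $j\in I$, maximality forces the coefficient of $\beta_j$ to be $\frac12$ and that of its partner $-\beta_j$ to be $0$. Exchanging these two coefficients for each $j\in J$ shows that $z-\beta_J\in\Sigma$. This point is at distance $|\lambda|$ from $\chi-\beta_J$. If it were the nearest point, it would maximize $\pair\lambda-$ on $\Sigma$, and it does not because $\pair\lambda{\beta_J}>0$. This proves \eqref{E:closer}.

Next, one of the subspaces $N^{\lambda\ge0}$ and $N^{\lambda\le0}$ is disjoint from $N^\pm$. Indeed, $\lambda$ grades $\bigoplus_i\bC^{d_i}$ up to an overall shift, and the top graded piece has a dimension vector $0<e<d$. Every point of $N^{\lambda\ge0}$ has a subrepresentation of dimension $e$, and every point of $N^{\lambda\le0}$ has one of dimension $d-e$. As $\theta\cdot e=-\theta\cdot(d-e)\ne0$, one of these destabilizes.

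Take that subspace, and a Borel subgroup $B$ that preserves it and contains the torus. The Koszul complex of the subspace is $B$-equivariant and exact on $N^\pm$. It is an iterated extension of shifts of line bundles, one for each $J\subset I$. Their characters are $-\beta_J$ in the case of $N^{\lambda\le0}$, and $\beta_I-\beta_J$ in the case of $N^{\lambda\ge0}$. After twisting we may assume in both cases that the characters are $\chi-\beta_J-\rho_B$, where $\rho_B$ is half the sum of the weights of $\fg/\mathfrak b$. Now push forward along $N^\pm/B\to N^\pm/G$. By the Borel--Weil--Bott theorem, the zero object is an iterated extension of shifts of the bundles $V(\chi-\beta_J)\otimes\cO$, one for each $J\subset I$. Those with $J\ne\emptyset$ are generated by $\cT$, by \eqref{E:closer} and induction. Hence so is $V(\chi)\otimes\cO$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:local}}\label{S:prooflocal}

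We drop the primes. Grade $A=\cO(N)=\cO(X)\otimes\Sym\fg^\ast$ by placing $\fg^\ast$ in degree $2$. A \emph{factorization} is a finitely generated projective graded $G$-equivariant $A$-module $P$, with an equivariant endomorphism $D$ of degree $1$ such that $D^2=w$. Its restriction $P_0$ to $X\times\{0\}$ is a bounded complex of vector bundles. Its \emph{Shamash complex} is
\[
\Sh(P)=P\otimes_A\bigl(\cO(Y)\otimes\Sym\fg\bigr),
\]
where $\fg$ has degree $-2$ and $\fg^\ast$ acts on $\Sym\fg$ by derivations. This is a complex because $w$ kills the second factor. The construction is exact in $P$ and local on $X$. The following facts are classical in substance; Appendix~\ref{A} proves them in this form.

\begin{prop}\label{P:shamash}
If $\mu$ is flat, then:
\begin{enumerate}
\item the natural map $P_0\to\Sh(P)$ is a quasi-isomorphism of complexes on $X/G$;
\item $\Hom_A(P,P')$ is equivariantly quasi-isomorphic over $\cO(X)$ to $\RHom_Y(\Sh P,\Sh P')$;
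\item if $F\in\DCoh(Y/G)$, then every finite resolution of $F$ by vector bundles on $X/G$ is $P_0$ for some factorization $P$ with $\Sh(P)\cong F$.
\end{enumerate}
\end{prop}

By (1) and (3), the window complexes are the complexes $\Sh(P)$ for which the graded module $P$ is a summand of a finite sum of shifts of $\cT$.

\medskip\noindent
\textit{Proof of Theorem~\ref{T:local}(1):} Let $P,P'$ be two such factorizations, and let $\cH=\Hom_A(P,P')$. Consider the closed subsets
\[
Z_1=N\setminus N^\pm\ \subset\ Z_2=(X\setminus X^\pm)\times\fg .
\]
Both are cut out by homogeneous semi-invariants, so local cohomology along them is computed by finite, graded, equivariant \v Cech complexes. By Proposition~\ref{P:shamash}(2), we must show that $R\Gamma_{Z_2}(\cH)^G=0$. Taking cohomology in the \v Cech direction first, Proposition~\ref{P:tilting}(1) gives $R\Gamma_{Z_1}(\cH)^G=0$. It therefore suffices to show that $Z_1$ and $Z_2$ have the same intersection with the support of $H^\ast(\cH)$.

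Differentiating $D^2=w$ along a vector field $\partial$ on $X$ shows that $\partial w$ acts null-homotopically on $\cH$. So at a point $(x,\xi)$ of the support we have $\pair{d\mu_x}\xi=0$, which says that $\xi$ is an endomorphism of the representation $x$. If $x$ is unstable, then $\xi$ preserves its maximal destabilizing subrepresentation, and $(x,\xi)$ is unstable too.

\medskip\noindent
\textit{Proof of Theorem~\ref{T:local}(2):} Take a factorization whose Shamash complex is $\cO_Y$, twist it by $L^{\pm m}$, and call the result $P$. We work on the variety $N^\pm/G$, with factorizations by graded vector bundles. For $m\gg0$, Serre vanishing gives $\Ext^{>0}(\cT,P)=0$. Let $\Gamma=\End(\cT)$, a graded noetherian algebra. By Proposition~\ref{P:tilting}, any coherent sheaf $\cE$ with $\Ext^{>0}(\cT,\cE)=0$ satisfies
\begin{equation}\label{E:tilt}
\cE\cong\Hom(\cT,\cE)\otimes_\Gamma\cT,
\end{equation}
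and the $\Gamma$-module $\Hom(\cT,\cE)$ is finitely generated of finite projective dimension.

Homogeneous generators of $\Hom(\cT,P)$ give a map $f:Q\to P$, where $Q$ is a finite sum of shifts of $\cT$. It is surjective by \eqref{E:tilt}. The bundle $C=Q\oplus Q[-1]$ with $D(p,q)=(wq,p)$ is a contractible factorization, and $(p,q)\mapsto f(p)+Df(q)$ defines an exact sequence of factorizations
\[
0\to P^{(1)}\to C\to P\to0 .
\]
Then $\Ext^{>0}(\cT,P^{(1)})=0$, and $\Hom(\cT,P^{(1)})$ is a syzygy of $\Hom(\cT,P)$. Repeating this, we reach $P^{(k)}$ with $\Hom(\cT,P^{(k)})$ projective. By \eqref{E:tilt}, $P^{(k)}$ is a summand of a finite sum of shifts of $\cT$. By Proposition~\ref{P:tilting}(1), the projector and the differential extend to $N$, so we obtain a window complex $\Sh(P^{(k)})$ on $Y/G$.

Finally, restrict the $k$ exact sequences to $X^\pm\times\fg$ and apply $\Sh$. The middle terms remain contractible, so $\Sh(P^{(k)})[k]\cong\Sh(P)\cong L^{\pm m}$ on $Y^\pm/G$. \qed

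\section{Derived equivalences from wall-crossing}

Fix $(S,\alpha)$, $v$ and $\sigma$ as in Theorem~\ref{T:A}. Let $\Halg$ be the algebraic Mukai lattice. It has exactly two positive directions, and $(v(E),v(E'))=-\chi(E,E')$.

\subsection{Stability conditions over the movable cone}

The Mukai homomorphism identifies $v^\perp\subset\Halg$ with $\NS(M_\sigma(v))$. Let $\cC\subset v^\perp_\bR$ be the interior of the movable cone.

\begin{thm}[Bayer--Macr\`i]\label{T:BM}\leavevmode
\begin{enumerate}
\item Every $\ell\in\cC$ has $\ell^2>0$. Moreover $(\ell,u)\ne0$ for all $u\in\Halg$ with $u^2=0$ and $(v,u)=1$, or with $u^2=-2$ and $(v,u)=0$.
\item There is a continuous map $\cC\to\Stab^\dagger(S,\alpha)$, $\ell\mapsto\sigma_\ell$, such that $\sigma_\ell$ has central charge
\[
Z_\ell(u)=-(v,u)/v^2+i\,(\ell,u).
\]
For $\ell$ outside a locally finite union of rational hyperplanes, $\sigma_\ell$ is generic for $v$, and $M_{\sigma_\ell}(v)$ is the smooth $K$-trivial birational model of $M_\sigma(v)$ on which $\ell$ is ample. Every smooth projective $K$-trivial birational model occurs in this way.
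\end{enumerate}
\end{thm}

Part (1) is \cite[Thm.~12.3]{BM}. It places $Z_\ell$ in the domain covered by $\Stab^\dagger(S,\alpha)$ \cite[Thm.~2.10]{BM}, and $\cC$ is convex, so the lift $\sigma_\ell$ exists. The walls for $v$ are locally finite, and on this slice they are contained in hyperplanes $u^\perp$. The identification of the moduli spaces is \cite[Thms.~1.2 and 10.2]{BM}. All of these results are proved there for twisted surfaces.

\subsection{Local structure of the moduli stack on a wall}

Fix a rational class $\ell\in\cC$. Let $\cP$ be the abelian category of $\sigma_\ell$-semistable objects of phase $1$, and let $\cM$ be the stack of objects of $\cP$ with Mukai vector $v$.

\begin{thm}[{\cite[Thm.~7.25]{AHLH}, \cite[Thm.~5.11]{Da}}]\label{T:Dav}
The stack $\cM$ has a good moduli space $\Mbar$. Its closed points are the objects $E=\bigoplus E_i^{\oplus d_i}$ with the $E_i\in\cP$ stable and pairwise non-isomorphic. Given such an $E$, define $Y$ and $G$ as in \S\ref{S:setup} from the doubled quiver with $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Then $(\Mbar,[E])$ and $(Y\git G,0)$ have a common affine \'etale neighbourhood $U$, with an isomorphism over $U$
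\[
\cM\times_{\Mbar}U\cong(Y\times_{Y\git G}U)/\GL_d
\]
that induces the standard identification $\Aut(E)=\GL_d$.
\end{thm}

Davison proves the local statement for $2$-Calabi--Yau dg categories, of which $\DCoh(S,\alpha)$ is one; see also \cite{AS}. The next lemma is the reason for our choice of $Z_\ell$. Let $\Delta$ be the set of Mukai vectors of proper nonzero subobjects, in $\cP$, of objects of class $v$.

\begin{lem}\label{L:flat}
The set $\Delta$ is finite and contains no rational multiple of $v$, and
\[
u^2+2\le(v,u)\qquad\text{for all }u\in\Delta .
\]
The moment map of every quiver in Theorem~\ref{T:Dav} is flat.
\end{lem}

\begin{proof}
Put $m=v^2$. The class $u$ of a nonzero object of $\cP$ has $Z_\ell(u)<0$, that is, $(\ell,u)=0$ and $(v,u)\ge1$. Hence an object of class $v$ has at most $m$ stable factors. Their classes have square at least $-2$, and $\ell^\perp\cap v^\perp$ is negative definite, so finitely many classes occur. Thus $\Delta$ is finite.

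Let $u\in\Delta$ and $k=(v,u)$. Then $0<k<m$, so $u$ is not proportional to the primitive vector $v$. Negative definiteness gives $u^2<k^2/m$, or
\[
k-u^2>k(m-k)/m>0 .
\]
If the integer $k-u^2$ were $1$, then $k(m-k)<m$, so $k=1$ or $k=m-1$. Then $u$ or $v-u$, respectively, would have square $0$ and pairing $1$ with $v$. Both are orthogonal to $\ell$, so this contradicts Theorem~\ref{T:BM}(1). Therefore $k-u^2\ge2$.

For a dimension vector $e$, write $v_e=\sum e_iv(E_i)$ and
\[
p(e)=1-\sum_ie_i^2+\tfrac12\sum_{i,j}e_ie_j\dim\Ext^1(E_i,E_j)=1+\tfrac12v_e^2 .
\]
Crawley-Boevey's criterion \cite[Thm.~1.1]{CB} says that $\mu$ is flat if $p(d)\ge\sum_tp(e^{(t)})$ for every decomposition $d=\sum_te^{(t)}$ into nonzero dimension vectors. When there are at least two terms, each $v_{e^{(t)}}$ lies in $\Delta$, so
\[
\sum_tp(e^{(t)})\le\tfrac12\sum_t(v,v_{e^{(t)}})=\tfrac12v^2<p(d).\qedhere
\]
\end{proof}

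Call an integral class $a\in v^\perp$ \emph{general} if $(a,u)\ne0$ for all $u\in\Delta$ and $\sigma_{\ell\pm ta}$ is generic for $0<t\ll1$. This excludes finitely many hyperplanes. Fix a general $a$ and an object $E_a$ of class $a$, and let $L$ be the line bundle on $\cM$ with fibres $\det\RHom(E_a,E)^\vee$.

Let $\cX$ be the rigidification of $\cM$, obtained by dividing all automorphism groups by the scalars. It has the same good moduli space, and $L$ descends to it because $(a,v)=0$. For $U$ \'etale over $\Mbar$, write $\cX_U=\cX\times_{\Mbar}U$.

\begin{lem}\label{L:chart}
For $0<t\ll1$, the two varieties $M_{\sigma_{\ell\pm ta}}(v)$ are open substacks of $\cX$. They can be labelled $\cX^+$ and $\cX^-$ so that the following holds. Every closed point of every $U$ \'etale over $\Mbar$ has an affine \'etale neighbourhood $U'$ with an isomorphism
\[
\cX_{U'}\cong Y'/G ,
\]
for a localization of quiver data satisfying Hypotheses~\ref{H}. The isomorphism takes $L$ to $\theta\otimes\cO$, takes $\cX^\pm_{U'}$ to $Y'^\pm/G$, and takes the closed point over the given point to a $G$-fixed point.
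\end{lem}

We call such a neighbourhood a \emph{chart} centred at the given point.

\begin{proof}
Pull back the neighbourhood of Theorem~\ref{T:Dav} to $U$. After shrinking, its \'etale map to $Y\git G$ is the restriction of an \'etale map to $X\git G$, which defines the localization. At the fixed point, $\GL_d$ acts on $L$ by the character $\theta$ with $\theta_i=(a,v(E_i))$. By reductivity, an isomorphism $L\cong\theta\otimes\cO$ at that point extends to an invariant section, which is invertible after further shrinking. Since $\theta\cdot e=(a,v_e)$, Hypotheses~\ref{H} follow from Lemma~\ref{L:flat} and the choice of $a$.

By local finiteness of walls, an object $E$ of class $v$ is $\sigma_{\ell\pm ta}$-semistable of phase $1$ exactly when it lies in $\cP$ and $\pm(a,v(E'))\ge0$ for all its subobjects $E'$ in $\cP$. A map $\mathbb A^1/\Gm\to\cM$ sending $1$ to $E$ is the same as a $\bZ$-indexed filtration $E^\bullet$ of $E$ in $\cP$ \cite[\S7]{AHLH}. Up to a universal sign, the weight of $L$ at $0$ is
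\[
\sum_jj\,\bigl(a,v(E^j/E^{j+1})\bigr)=\sum_j\bigl(a,v(E^j)\bigr).
\]
The two stability conditions are therefore the Hilbert--Mumford conditions for $L$ and $L^{-1}$, and we label them accordingly. Every map from $\mathbb A^1/\Gm$ to $\Mbar$ is constant, so these conditions are preserved by base change to $U'$, where they define $Y'^\pm$.

Finally, the scalar automorphisms give a family of cocharacters of $\GL_d$ over $Y'$. Its conjugacy class is locally constant, so for connected $U'$ it is the constant family $\Gm\subset\GL_d$. Rigidifying therefore replaces $\GL_d$ by $G$.
\end{proof}

\subsection{The global window theorem}

Let $U$ be \'etale over $\Mbar$, and let $x$ be a closed point of $\cX_U$, with stabilizer $G_x$ and tangent space $T_x$. On a stabilizer-preserving \'etale neighbourhood of $x$, choose a vector bundle $\cE$ with a surjection onto the ideal of the residual gerbe $BG_x$ that is minimal, meaning $\cE|_x\cong T_x^\ast$. For $F\in\DCoh(\cX_U)$, define the \emph{Koszul homology}
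\[
K_x(F)=H^\ast\bigl(F\otimes\operatorname{Kos}(\cE\to\cO)\bigr),
\]
a finite-dimensional representation of $G_x$. It does not depend on the choice. Indeed, since $G_x$ is reductive, one such surjection locally lifts through any other, and the lift is invertible near $x$ by minimality.

\begin{defn}\label{D:window}
Let $\fW(U)\subset\DCoh(\cX_U)$ be the full subcategory of those $F$ such that, at every closed point $x$, the representation $K_x(F)$ is $T_x$-bounded with respect to the character $L|_x$.
\end{defn}

The category $\fW(U)$ is closed under shifts, cones and summands, and membership in it is \'etale local on $U$.

\begin{thm}\label{T:window}
For either sign, restriction is an equivalence $\fW(\Mbar)\to\DCoh(\cX^\pm)$.
\end{thm}

We deduce this from Theorem~\ref{T:local} after comparing the two notions of window.

\begin{lem}\label{L:compare}
A window complex on a chart $U'$ lies in $\fW(U')$. Conversely, given $F\in\fW(U)$, any chart centred at a closed point of $U$ can be shrunk so that $F$ becomes a window complex on it.
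\end{lem}

\begin{proof}
Let $x$ be a closed point of $Y'/G$, represented by $y\in Y'$ with closed orbit and reductive stabilizer $G_x$. The representation $\mathfrak q=\fg/\fg_x$ of $G_x$ is self-dual. The tangent space to the orbit is $\mathfrak q$, and the image of $d\mu_y$ is $\fg_x^\perp=\mathfrak q^\ast$. Hence
\begin{equation}\label{E:tangent}
X\cong T_x\oplus\mathfrak q\oplus\mathfrak q^\ast,\qquad\text{so}\qquad\tfrac12n_\lambda(X)=\tfrac12n_\lambda(T_x)+n_\lambda(\mathfrak q)
\end{equation}
for every cocharacter $\lambda$ of $G_x$.

To compute $\Tor_\ast^{X'}(F,\bC_y)$, restrict $F$ to a Luna slice in $X'$ at $y$, and tensor with the Koszul complex of equivariant local coordinates on the slice. The cotangent space of the slice is $T_x^\ast\oplus\mathfrak q$, where $\mathfrak q$ is conormal to $Y'$. We may choose the coordinates corresponding to $\mathfrak q$ in the ideal of $Y'$, so that they act by zero on $F$. The remaining coordinates compute $K_x(F)$. Thus, as ungraded representations of $G_x$,
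\[
\Tor_\ast^{X'}(F,\bC_y)\cong K_x(F)\otimes\textstyle\bigwedge^\ast\mathfrak q .
\]
The highest $\lambda$-weight of $\bigwedge^\ast\mathfrak q$ is $n_\lambda(\mathfrak q)$. By \eqref{E:tangent}, $K_x(F)$ is $T_x$-bounded if and only if $\Tor_\ast^{X'}(F,\bC_y)$ is $X$-bounded. The latter holds for a window complex, which proves the first claim.

For the converse, let $y$ be the fixed point at the centre, and invert all invariant functions that do not vanish at $y$. Then $y$ is the only closed orbit, so Nakayama's lemma holds equivariantly. The pushforward of $F$ to $X'$ therefore has a finite minimal resolution, with terms $\Tor_j^{X'}(F,\bC_y)\otimes\cO$. These representations are $X$-bounded, and the resolution already exists after inverting a single invariant function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:window}]
By descent, restriction $\fW(U)\to\DCoh(\cX_U^\pm)$ is a morphism of sheaves of $\infty$-categories on the \'etale site of $\Mbar$. It suffices to show that it is fully faithful for all $U$ and essentially surjective for charts. Local lifts of an object of $\DCoh(\cX^\pm)$ then inherit its descent data, and so they glue.

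Let $F_1,F_2\in\fW(U)$. As $U'$ runs over affine schemes \'etale over $U$, the cones of
\[
\RHom_{\cX_{U'}}(F_1,F_2)\to\RHom_{\cX^\pm_{U'}}(F_1,F_2)
\]
form a quasi-coherent complex on $U$. By Lemma~\ref{L:compare} and Theorem~\ref{T:local}(1), it vanishes near every closed point. So restriction is fully faithful.

Since $\fW(U)$ is idempotent complete, its essential image is now closed under shifts, cones and summands. If $U$ is a chart, the image contains $L^{\pm m}$ for all $m\gg0$, by Lemma~\ref{L:compare} and Theorem~\ref{T:local}(2). These are the high powers of an ample line bundle on the smooth quasi-projective scheme $\cX^\pm_U$, so they generate $\DCoh(\cX_U^\pm)$ under those operations \cite[Thm.~4]{Or}.
\end{proof}

\subsection{The \texorpdfstring{$D$}{D}-equivalence conjecture for moduli of complexes on a \texorpdfstring{$K3$}{K3}}

\begin{proof}[Proof of Theorem~\ref{T:A}]
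The hyperplanes of Theorem~\ref{T:BM}(2) divide the convex cone $\cC$ into chambers. The varieties $M_\sigma(v)$ and $M'$ are the moduli spaces of two of these chambers, and any two chambers are joined by a finite chain of adjacent ones. So it is enough to treat two adjacent chambers. Choose a rational $\ell$ in the relative interior of their common facet, and a general class $a$ transverse to it. For small $t>0$, the classes $\ell\pm ta$ lie in the two chambers, whose moduli spaces are therefore $\cX^+$ and $\cX^-$. Theorem~\ref{T:window} gives
\[
\DCoh(\cX^+)\xleftarrow{\ \cong\ }\fW(\Mbar)\xrightarrow{\ \cong\ }\DCoh(\cX^-).\qedhere
\]
\end{proof}

\appendix

\section{Complexes on a complete intersection}\label{A}

Here we prove Proposition~\ref{P:shamash}, following \cite{Sh} and \cite[\S7]{Ei}. Put $R=\cO(X)$. Let $e_b$ be a basis of $\fg$ with dual basis $\xi^b$, so that $A=R[\xi]$ and $w=\sum\mu_b\xi^b$. Since $G$ is reductive, a factorization $P$ is isomorphic to $P_0[\xi]$ as a graded equivariant module.

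\medskip\noindent
\textit{Proof of (1):} Let $K=R\otimes\Sym\fg\otimes\bigwedge^\ast\fg$, with $\bigwedge^j\fg$ in degree $-j$. The operator $\iota_\mu-\sum_b\xi^b\,(e_b\wedge-)$ on $K$ has square $-w$, so $P\otimes_AK$ is a complex. The map in question factors as
\[
P_0\to P\otimes_AK\to\Sh(P).
\]
Filter the middle term by total polynomial degree in $\Sym\fg\otimes\bigwedge^\ast\fg$. The associated graded complex is the tensor product of $P_0$ with a polynomial de Rham complex, so the first arrow is a quasi-isomorphism. Now filter instead by cohomological degree in $P_0\otimes\Sym\fg$. This filtration is finite in each total degree, and the graded differential is $\iota_\mu$. Since $\mu$ is flat, its Koszul complex resolves $\cO(Y)$, so the second arrow is a quasi-isomorphism.

\medskip\noindent
\textit{Proof of (2):} By (1), there is a quasi-isomorphism from $\Sh(P')$ to a bounded truncation $F'$. As $\Sh(P)$ is a bounded above complex of projective $\cO(Y)$-modules, it suffices to show that
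\[
\Hom_A(P,P')\to\Hom_{\cO(Y)}(\Sh P,F')
\]
is a quasi-isomorphism. Filter the source by order in $\xi$, and the target by vanishing on $P_0\otimes\Sym^{<k}\fg$. Both filtrations are finite in each degree. On the $k$th graded pieces the map is $\Hom_R(P_0,P_0')\to\Hom_R(P_0,F')$ tensored with $\Sym^k\fg^\ast$, and this is a quasi-isomorphism by (1).

\medskip\noindent
\textit{Proof of (3):} Represent $F$ by a bounded complex of $\cO(Y)$-modules with differential $\delta$, and let $f_0:P_0\to F$ be the resolution. We extend the differential of $P_0$ to an operator $D$ on $P=P_0[\xi]$, and $f_0$ to a map $f:P\to F[\xi]$, so that
\[
D^2-w=0,\qquad fD-\delta f=0 .
\]
Suppose these equations hold modulo $(\xi)^k$ for some $k\ge1$. Because $w$ kills $F[\xi]$, we have the identities
\[
[D,D^2-w]=0,\qquad(fD-\delta f)D+\delta(fD-\delta f)=f\,(D^2-w).
\]
They say that the two error terms of order $k$ form an invariant cocycle in the cone of $f_0:\End_R(P_0)\to\Hom_R(P_0,F)$, tensored with $\Sym^k\fg^\ast$. This cone is acyclic, so the cocycle has an invariant primitive. Subtracting it from $(D,f)$ makes the equations hold modulo $(\xi)^{k+1}$. The process stops for degree reasons.

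Now $f$ induces a map $\Sh(P)\to F\otimes\Sym\fg\to F$ of complexes on $Y/G$, whose composite with $P_0\to\Sh(P)$ is $f_0$. By (1) it is a quasi-isomorphism. \qed

\end{document}
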